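\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\h}{\widehat h}
\newcommand{\hF}{h_{\operatorname{Fal}}}
\newcommand{\Kb}{\overline K}
\newcommand{\Gb}{\overline G}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Optimal Height Gaps over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal dependence on the degree in the uniform height gap of Lin--Lu--Yap. Let $V$ be a generating subvariety of degree $d$, with finite stabilizer, of a $g$-dimensional abelian variety $A$ over a function field. We prove $\h(V)\ge \hF(A)/(C_gd)$, with $C_g$ explicit, if the characteristic is zero or at least $(C_gd)^g$. Both the factor $1/d$ and the threshold $d^g$ are best possible. In the remaining characteristics, the same inequality after an isogeny of bounded degree follows from their theorem. The proof embeds $A$ in the universal vector extension of its Frobenius untwist, where the conormal bundle of $V$ becomes very negative.
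\end{abstract}

\maketitle

\section{Introduction}

The new gap principle of Gao--Ge--K\"uhne \cite{GGK21} bounds the N\'eron--Tate height of a subvariety of an abelian variety over $\overline{\mathbb Q}$ from below by a multiple of the Faltings height. Lin--Lu--Yap recently extended it to function fields of every characteristic \cite[Theorem 1.2]{LLY26}.

Let $K=k(S)$ be the function field of a smooth projective curve. We call $(A,L,V)$ \emph{admissible} if $A$ is an abelian variety of dimension $g\geq2$ over $\Kb$, $L$ is a symmetric ample line bundle, and $V\subseteq A$ is an integral closed subvariety which has finite stabilizer and generates $A$. The last condition means that $V-V$ lies in no proper abelian subvariety. Throughout we write
\[
r=\dim V,\qquad d=\deg_LV,\qquad \h_{A,L}(V)=\frac{\overline L^{\,r+1}\cdot V}{(r+1)d},
\]
where $\overline L$ carries the canonical metric. Note that $1\le r\le g-1$.

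\begin{theorem}[Lin--Lu--Yap]\label{LLY}
There are $\eps_0(g,d)>0$ and $M_0(g,d)$ such that every admissible triple satisfies $\h_{A,L}(V)\ge\eps_0\hF(A_0)$ for some isogeny $A\to A_0$ of degree at most $M_0$.
\end{theorem}

Hultberg \cite{Hul26} had shown that no isogeny is needed if the characteristic is zero or large enough in terms of $g$ and $d$. Both proofs use ultraproducts, and they give no estimate for $\eps_0$ or for the size of the characteristic. Our main result supplies both. Put
\[
C_g=(2g+1)^{12g(g+1)}.
\]

\begin{theorem}\label{Main}
Let $(A,L,V)$ be admissible. If the characteristic of $K$ is zero or at least $(C_gd)^g$, then
\[
\h_{A,L}(V)\ \ge\ \frac{\hF(A)}{C_g\,d}.
\]
In every characteristic, $\h_{A,L}(V)\ge \hF(A')/(C_gd)$ for some isogeny $A\to A'$ whose degree is bounded in terms of $g$ and $d$.
\end{theorem}

So the gap for the intersection number $\overline L^{\,r+1}\cdot V$ does not depend on the degree at all. Apart from the value of $C_g$, neither the bound nor the threshold can be improved.

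\begin{theorem}\label{Sharp}
For each $g\ge2$ there is $C>0$ with the following properties.
\begin{enumerate}
\item[(a)] In characteristic zero there are admissible triples with $d$ arbitrarily large and $\h_{A,L}(V)\le C\hF(A')/d$ for every $A'$ isogenous to $A$, with $\hF(A')>0$.
\item[(b)] For infinitely many primes $p$ there is an admissible triple in characteristic $p$ with $p\ge d^g/C$, $\hF(A)>0$ and $\h_{A,L}(V)\le C\hF(A)/(pd)$.
\end{enumerate}
\end{theorem}

We in fact prove a finer statement, part of which applies when $p$ is fixed and $d$ is unbounded. Define
\[
\delta=\delta(V)=\max_{V\subsetneq Y\subseteq A}\Big(\frac{\deg_LV}{\deg_LY}\Big)^{1/(\dim Y-r)},
\]
where $Y$ runs over integral closed subvarieties. Clearly $\delta\le d$. We say that $V$ is \emph{separably generating} if no nonzero invariant $1$-form of $A$ restricts to zero on the smooth locus of $V$.

\begin{theorem}\label{Refined}
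Let $(A,L,V)$ be admissible and let $p$ be the characteristic of $K$.
\begin{enumerate}
\item[(a)] If $p=0$ or $p\ge(C_gd)^g$, then $\h_{A,L}(V)\ge \hF(A)/(C_g\delta)$.
\item[(b)] If $p\ge C_g$, if $V$ is separably generating, and if the Verschiebung $A\to A^{(1/p)}$ maps $V$ birationally onto its image, then $\h_{A,L}(V)\ge\hF(A)/(C_gp^g\delta)$.
\end{enumerate}
\end{theorem}

The birationality in (b) holds, for example, if $A$ has $a$-number at most one and the group scheme $\Stab(V)$ has order prime to $p$.

The proof of Theorem \ref{Refined} uses no equidistribution, no ultraproducts and no earlier case of the Bogomolov conjecture. The last assertion of Theorem \ref{Main} is of a different nature when $0<p<(C_gd)^g$. There we deduce it from Theorem \ref{LLY} by enlarging the isogeny, and we do not obtain an explicit bound for its degree. We prove nothing over number fields.

Explicit uniform gaps were known for curves in their Jacobians; see Looper--Silberman--Wilms \cite{LSW21} and Yuan \cite{Yua21} over function fields, and Wilms \cite{Wil26} for recent progress over number fields. For general subvarieties over $\overline{\mathbb Q}$, David--Philippon \cite{DP02} gave lower bounds which are polynomial in the degree. Galateau \cite{Gal10} gave bounds which are nearly optimal in the degree, assuming a conjecture on ordinary primes. The constants in these last two works depend on $A$.

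\subsection{The Universal Vector Extension}
We now explain the proof. It takes place in characteristic $p$, and characteristic zero follows by specialization. Let $h=\hF(A)$ and $B=A^{(1/p)}$, so that $\hF(B)=h/p$. The Verschiebung $A\to B$ lifts to an embedding of $A$ into the universal vector extension $G$ of $B$. This is classical: $G$ parametrizes line bundles with connection \cite{MM74}, and $A$ is the kernel of the $p$-curvature map $\psi\colon G\to\mathbb G_a^g$. Similar liftings to vector extensions were used by Buium--Voloch \cite{BV96} to count rational points on curves.

The slopes of the cotangent space of $G$ are of size $h/p$. On the other hand, the cotangent spaces of $V$ contain a line of degree about $h/g$, which comes from an invariant form on $A$. So the conormal spaces of $V$ in $G$ have degree at most about $-h/g$. If $V$ has many small points, then the slope method of Bost \cite{Bos96} shows that global sections on $G$ can only produce a small proportion of the jets along $V$.

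\subsection{Obstructing Subvarieties}
A zero estimate turns this shortage of jets into a subvariety $X\subseteq G$ of small degree which contains $V$ and is not contained in $A$. Here we follow the method of Philippon \cite{Phi86} and compare Hilbert functions, as Amoroso--Viada \cite{AV09} do in tori.

The generic fibre of $X\to\psi(X)$ lies in a torsor under $A$. Since $V$ has finite stabilizer, it gives an ample divisor on this torsor, and hence a zero-cycle of positive and controlled degree. But $\psi$ has a pole of order $p$ at infinity, which forces a divisibility by a power of $p$. Comparing the two gives $p<(C_gd)^g$.

\subsection{Outline of the paper}
Section 2 collects background on heights and generating subvarieties. Section 3 constructs $G$ and its integral models. The zero estimate is proved in Section 4 and the slope inequality in Section 5. Section 6 rules out the obstructing subvarieties, and Section 7 proves Theorems \ref{Refined} and \ref{Main}. Section 8 proves Theorem \ref{Sharp}.

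\section{Heights over Function Fields}

We may assume that $k$ is algebraically closed. We write tensor products of line bundles additively when convenient. We fix the constants
\[
\kappa=(2g+1)^{2g},\qquad \eps=\kappa^{-6},\qquad\text{so that}\quad C_g=\eps^{-g-1}\quad\text{and}\quad \kappa\ge 32g^3 .
\]

\subsection{Vector Bundles}
A \emph{cover} is the normalization $S'$ of $S$ in a finite extension $K'\subseteq\Kb$ of $K$. Degrees on $S'$ are divided by $[K':K]$, and we identify a vector bundle on a cover with its pullbacks to larger covers. A \emph{flag} of $\mc E$ is a filtration, on some cover, whose graded pieces are line bundles. We write $\mc E\preceq\gamma$ if there is a flag whose pieces all have degree at most $\gamma$, and define $\mc E\succeq\gamma$ similarly.

\begin{lemma}\label{Flags}
Let $\mc E$ be a nonzero vector bundle on a cover.
\begin{enumerate}
\item[(a)] Suppose $\mc E\preceq\gamma$. Then $\Sym^t\mc E\preceq t\gamma$. If $\mc F\to\mc E$ is generically injective, then $\mc F\preceq\gamma$, so $\deg\mc F\le\gamma\rk\mc F$.
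\item[(b)] If $\mc E\succeq\gamma$ and $\mc E\to\mc F$ is generically surjective, then $\mc F\succeq\gamma$.
\item[(c)] If $\gamma_1<\deg\mc E/\rk\mc E<\gamma_2$, then on some cover $\mc E$ has a line subbundle of degree $>\gamma_1$ and a quotient line bundle of degree $<\gamma_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the induced filtrations; (b) is dual. If there were no quotient as in (c), then $\mc O(1)$ twisted by a class of degree $-\gamma_2$ from the base would be nef on $\mathbb P(\mc E)$. But its top self-intersection is negative. The statement on subbundles is dual.
\end{proof}

\subsection{Heights}
Let $\omega_A$ be the bundle of invariant $1$-forms on the semiabelian model of $A$ over a suitable cover. Then $\hF(A)=\deg\omega_A\geq 0$, and $\hF(\widehat A)=\hF(A)$ for the dual abelian variety \cite{MB85}. In characteristic zero, $\hF$ is invariant under isogeny \cite[Theorem A]{GLFP25}. In characteristic $p$, the $p$-th power map is an automorphism of $\Kb$ which multiplies all degrees by $p$. In particular $\hF(A^{(1/p)})=\hF(A)/p$.

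Let $\mu(V)$ be the infimum of all $\mu$ such that the points of $V(\Kb)$ with $\h_{A,L}(x)\le\mu$ are Zariski dense. Zhang's inequalities \cite{Zha95}, see \cite[\S4]{Gub07} for function fields, state that
\begin{equation}\label{Zhang}
\h_{A,L}(V)\le\mu(V)\le(r+1)\h_{A,L}(V).
\end{equation}

\subsection{Generating Subvarieties}
The first half of the next lemma is a form of \cite[Lemma 2.5]{GGK21}. The argument for the second half goes back to Serre \cite{Ser59}.

\begin{lemma}\label{Generating}
If $V$ generates $A$, then $\chi(L)=L^g/g!\le(g3^gd)^g$. If moreover the characteristic $p$ exceeds $(g3^gd)^g$, then $V$ is separably generating.
\end{lemma}

\begin{proof}
Let $W\subsetneq A$ be an integral subvariety and let $A_1$ be the reduced identity component of its stabilizer. The map $V\to A/A_1$ is not constant, so some divisor of $A/A_1$ pulls back to a nonzero effective divisor on $V$. This divisor has positive degree on a one-dimensional linear section of $V$ for the very ample bundle $3L$. Hence $V$ contains an integral curve $\Gamma$ of degree at most $3^gd$ which is not contracted in $A/A_1$, and then $\dim(W+\Gamma)>\dim W$. By induction we find such curves with $\Gamma_1+\dots+\Gamma_g=A$. Since
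\[
g\sum_i\pr_i^*L-\Big(\sum_i\pr_i\Big)^*L=\sum_{i<j}(\pr_i-\pr_j)^*L
\]
is nef on $\prod\Gamma_i$, we obtain $L^g\le g^gg!\prod\deg_L\Gamma_i$.

Now suppose that the space of invariant forms vanishing on $V^{\rm sm}$ is nonzero. It is stable under the Cartier operator, so its annihilator is a proper $p$-Lie subalgebra of $\Lie A$. Let $\Lambda$ be the corresponding proper subgroup of the Frobenius kernel. The map $V^{\rm sm}\to A/\Lambda$ has zero differential, so it factors through the relative Frobenius of $V^{\rm sm}$. After untwisting, this says that $V^{\rm sm}\to A$ lifts along the isogeny $\phi\colon(A/\Lambda)^{(1/p)}\to A$, which has degree at least $p$. The closure of the lift is generating and has degree $d$ for $\phi^*L$. The first part gives $p\le\chi(\phi^*L)\le(g3^gd)^g$.
\end{proof}

\section{The Universal Vector Extension}

In Sections 3--6 the characteristic is $p\ge\kappa^3$, the triple $(A,L,V)$ is admissible, and $h=\hF(A)>0$. Put $\beta=2h/p$.

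Let $B=A^{(1/p)}$ and let $v\colon A=B^{(p)}\to B$ be the Verschiebung, which has degree $p^g$. The $\mathbb Q$-line bundle $L_B=\frac1pL^{(1/p)}$ satisfies $v^*L_B=L$.

\subsection{Construction}
Let $\mc A,\widehat{\mc A},\mc B,\widehat{\mc B}$ be the semiabelian models of $A$, $B$ and their duals over a suitable cover. The Poincar\'e biextension extends uniquely to a biextension $\mathscr P$ on $\mc B\times\widehat{\mc B}$. On each closed fibre it is pulled back from a Poincar\'e biextension of the abelian quotients \cite[IX, 1.4 and 5.4]{SGA7}. As $v$ is dual to the Frobenius $F\colon\widehat B\to\widehat A$, we have
\begin{equation}\label{Duality}
(v\times1)^*\mathscr P\simeq(1\times F)^*\mathscr P^{(p)}\qquad\text{on }\mc A\times\widehat{\mc B}.
\end{equation}

Let $\Delta\subset\widehat{\mc B}$ be the first infinitesimal neighbourhood of the zero section. Following \cite{MM74}, let $\mc G$ parametrize the pairs of a point $b$ of $\mc B$ and a trivialization of $\mathscr P_b|_\Delta$ extending the given one at the origin. This is a smooth commutative group scheme, an extension of $\mc B$ by the vector group with sections $\omega_{\widehat B}$. We write its generic fibre as
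\[
0\to U\to G\xrightarrow{\ \pi\ }B\to0 .
\]
Since $F$ collapses $\Delta$ to the zero section, \eqref{Duality} defines a homomorphism $\iota\colon\mc A\to\mc G$ lifting $v$.

\begin{lemma}\label{Immersion}
The map $\iota$ is a closed immersion on every fibre. In linear coordinates on $U$, the subgroup $\iota(\ker v)\subset U$ is the kernel of an isogeny $\wp\colon U\to\mathbb G_a^g$ of the form $\wp_i(u)=u_i^p-\sum_jc_{ij}u_j$.
\end{lemma}

\begin{proof}
The kernel of $\iota$ lies in $\ker v$. On an abelian fibre, $\ker v$ is the group of characters of $\widehat B[F]$, and up to sign $\iota$ sends a character to its differential. Since $\widehat B[F]$ has height one, this identifies $\ker v$ with the scheme of linear forms $u$ on $\Lie\widehat B$ such that $u(\partial^{[p]})=u(\partial)^p$. Letting $\partial$ run over a basis gives the equations $\wp_i=0$.

On a semiabelian fibre, $v$ is an isomorphism on the maximal tori. So $\ker v$ maps isomorphically to the kernel of the Verschiebung of the abelian quotient. On this group, $\iota$ is the injection just described, followed by pullback of invariant forms from the abelian quotient of the fibre of $\widehat{\mc B}$. This is again injective.
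\end{proof}

We regard $A$, and hence $V$, as a subvariety of $G$. Let $\Omega$ be the bundle of invariant $1$-forms on $\mc G$. We have an exact sequence and, by Lemma \ref{Immersion}, a surjection of vector bundles
\begin{equation}\label{Omega}
0\to\omega_B\to\Omega\to\omega_{\widehat B}^\vee\to0,\qquad\qquad \Omega\twoheadrightarrow\omega_A .
\end{equation}

\begin{lemma}\label{SmallSlopes}
We have $\Omega\preceq\beta$ and $\omega_{\widehat B}\preceq\beta$.
\end{lemma}

\begin{proof}
Let $\rho_0$ be the infimum of all $\rho$ such that $\omega_A$ and $\omega_{\widehat A}$ have flags with degrees in $[-\rho,\rho]$. For such $\rho$, the bundles $\omega_B$, $\omega_{\widehat B}$ and $\Omega$ have flags with degrees in $[-\rho/p,\rho/p]$. By \eqref{Omega}, $\omega_A$ has a flag with degrees at least $-\rho/p$. These degrees sum to $h$, so they are at most $h+(g-1)\rho/p$. The same holds for $\widehat A$. Thus $\rho_0\le h+(g-1)\rho_0/p$, which gives $\rho_0<2h$. Now take $\rho=2h$.
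\end{proof}

\subsection{Compactification}
Let $\pi\colon\Gb\to B$ be the projective completion of the affine bundle $G\to B$, and let $\xi$ be the divisor at infinity. The translation action of $G$ extends to $\Gb$.

By Lemma \ref{Immersion}, the rule $\psi(a+u)=\wp(u)$ for $a\in A$ and $u\in U$ defines a surjective homomorphism $\psi\colon G\to\mathbb G_a^g$ with kernel $A$. In a local trivialization over $B$ we have $\psi_i(b,u)=u_i^p-\sum_jc_{ij}u_j+f_i(b)$. Homogenizing, we see that $\psi$ extends to a morphism $\psi\colon\Gb\to\mathbb P^g$, with
\begin{equation}\label{Pole}
N:=\psi^*\mc O(1)=p\,\xi .
\end{equation}
The common zero locus of the sections $\psi_1,\dots,\psi_g$ of $N$ is $A$, and $(\pi,\psi)$ is a finite morphism. So for a rational number $n>0$, to be chosen later,
\[
H=n\,\pi^*L_B+\eps N
\]
is an ample $\mathbb Q$-line bundle on $\Gb$ with $H|_A=nL$.

\subsection{Integral Models}
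We use the following theorem of K\"unnemann \cite[Theorems 3.5 and 4.2]{Kun98}. Over a suitable cover, $B$ has a regular flat projective model $P$ such that translation extends to an action of $\mc B$ on $P$, and $L_B$ extends to an ample $\mathbb Q$-line bundle $\mc L$ on $P$.

\begin{proposition}\label{Model}
Over some cover there is a flat projective model $\mc X$ of $\Gb$, with an ample $\mathbb Q$-line bundle $\mc H$ extending $H$, which has the following property. For every $x\in A(\Kb)$, translation by $x$ extends over a larger cover to a morphism $t_x\colon\mc G\to\mc X$, and the pullback $\mc H_x$ of $t_x^*\mc H$ along the zero section satisfies
\[
\deg\mc H_x\le n\,\h_{A,L}(x)+3\eps h .
\]
\end{proposition}

\begin{proof}
We work over a cover on which the flags of Lemma \ref{SmallSlopes} exist. Let $P_j$ be the closure in $P\times P$ of the graph of $[j]\colon B\to B$. It is a projective model of $B$ on which $\mc B$ acts, and $\mc L_j=(\pr_1^*\mc L+\pr_2^*\mc L)/(1+j^2)$ is an ample extension of $L_B$. The height defined by $\mc L_j$ differs from the canonical height by $O(j^{-2})$. Fix $j$ such that this difference is at most $\eps h/n$.

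As $P\times\widehat{\mc B}$ is regular, the Poincar\'e bundle extends to it. After twisting by a bundle from $P$, its trivialization along $P\times0$ extends too. Let $\mathscr Q$ be the pullback to $P_j\times\widehat{\mc B}$. The direct image of $\mathscr Q|_{P_j\times\Delta}$ is an extension
\[
0\to\omega_{\widehat B}\to\mc J\to\mc O\to0
\]
on $P_j$. Let $\mc X$ be the bundle of lines in $\mc J$, and let $\mc X_\infty$ be the divisor of lines in $\omega_{\widehat B}$. Its complement parametrizes trivializations of $\mathscr Q$ on $\Delta$, so $(\mc X,\mc X_\infty)$ is a model of $(\Gb,\xi)$.

Let $\Phi$ be the pullback of a class of degree one on the base curve. The line bundle $\mc O(\mc X_\infty)$ is a quotient of $\mc J^\vee$, which is filtered by line bundles of degree at least $-\beta$ from the base curve. Hence $\mc X_\infty+\beta\Phi$ is nef. It is also ample relative to $P_j$, so
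\[
\mc H=n\mc L_j+\eps p\,(\mc X_\infty+\beta\Phi)
\]
is ample.

Let $x\in A(\Kb)$ and pass to a cover over which $x$ is rational. Let $o\colon\mc B\to P_j$ be the orbit map of the section defined by $v(x)$. Extend $\mathscr P^{(p)}_x$ to a line bundle $\mathscr R$ on the regular scheme $\widehat{\mc A}$, compatibly with the trivialization at the origin. By \eqref{Duality} there is an isomorphism
\[
(o\times1)^*\mathscr Q\simeq\mathscr P\otimes F^*\mathscr R
\]
on the generic fibre of $\mc B\times\widehat{\mc B}$. The closed fibres are integral and the isomorphism respects the trivializations along $\mc B\times0$, so it has no zeros or poles. Since $F^*\mathscr R$ is canonically trivial on $\Delta$, we obtain $t_x\colon\mc G\to\mc X\setminus\mc X_\infty$. As the image avoids $\mc X_\infty$,
\[
\deg\mc H_x\le n\,\h_{B,L_B}(v(x))+\eps h+\eps p\beta=n\,\h_{A,L}(x)+3\eps h.\qedhere
\]
\end{proof}

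\section{A Zero Estimate}

This section is purely geometric and takes place over $\Kb$. Put $s=2g=\dim G$ and $e=s-r$. Fix $m_0$ such that $m_0H=\pi^*M+b_0\xi$ is very ample, with $M$ symmetric and very ample and $b_0\in\mathbb N$. Below, $m$ is always a multiple of $m_0$.

Let $R_m=H^0(\Gb,mH)$. For an integral subvariety $Y\subseteq\Gb$ meeting $G$, let $I_Y(m,T)\subseteq R_m$ be the space of sections vanishing to order at least $T$ at every closed point of $Y\cap G$. Near a smooth point of $Y\cap G$, such sections lie in the $T$-th power of the ideal of $Y$.

\subsection{Initial Forms}
For $f\in I_V(m,t)$ and $x\in V$, consider the term of degree $t$ of $z\mapsto f(x+z)$ at $z=0$. This defines an injection
\begin{equation}\label{Initial}
I_V(m,t)/I_V(m,t+1)\hookrightarrow H^0(V,mH)\otimes\Sym^t\Omega_{\Kb}.
\end{equation}
At a smooth point $x$ of $V$, the values lie in the $t$-th symmetric power of the conormal space of $V$ in $G$, which has dimension $e$.

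\begin{lemma}\label{Rank}
Let $E$ be a finite-dimensional vector space and let $W\subseteq H^0(V,mH)\otimes E$ be a subspace. Suppose that at each point of a dense subset of $V$, the values of $W$ span a space of dimension at most $\nu$. Then $\dim W\le\nu\,h^0(V,mH)$.
\end{lemma}

\begin{proof}
The span of $W$ over the function field of $V$ has dimension at most $\nu$. A general linear map $E\to\Kb^\nu$ is injective on this span, and hence on $W$.
\end{proof}

Applying this to \eqref{Initial} and summing over $t<T$ gives
\begin{equation}\label{Upper}
\dim R_m/I_V(m,T)\le\binom{T+e-1}{e}h^0(V,mH).
\end{equation}

\subsection{Differentiation and Interpolation}

\begin{lemma}\label{Differentiate}
Let $0<T<T'$ and let $y\in G(\Kb)$ be a common zero of $I_V(2m,T'-T)$. Then every $f\in I_V(m,T')$ vanishes to order at least $T$ at $y$.
\end{lemma}

\begin{proof}
Write $mH=\pi^*M'+b'\xi$, and choose $\theta\in H^0(B,M')$ with $\theta(\pi y)\ne0$. By the theorem of the cube, $f(x+z)\,\theta(\pi x-\pi z)$ is a section of $(2\pi^*M'+b'\xi)\boxtimes2\pi^*M'$ on $\Gb\times G$. Expand it as $\sum_\gamma f_\gamma(x)z^\gamma$ in local parameters at $z=0$. Since $\xi$ is effective and disjoint from $G$, we may view $f_\gamma$ as an element of $R_{2m}$. It vanishes to order at least $T'-|\gamma|$ at every point of $V$. So $f_\gamma(y)=0$ for $|\gamma|<T$, which is the claim.
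\end{proof}

The next lemma is a variant of the lower bound for Hilbert functions of Chardin--Philippon \cite{CP99}. We prove it with the Bezoutian of Scheja--Storch \cite{SS75}.

\begin{lemma}\label{Interpolate}
Let $m$ be large in terms of $(\Gb,H)$, and let $Y$ have dimension $y$ and codimension $c$. If $Y$ is a component of the common zero locus of a subspace of $I_Y(m,T)$, then
\[
\dim R_{(s+1)m}/I_Y((s+1)m,T)\ge\binom{T+c-1}{c}m^y\deg_HY .
\]
\end{lemma}

\begin{proof}
We first recall a fact about polynomials $q_1,\dots,q_w$ in $w$ variables. Let $Z$ be a finite set of isolated common zeros, and let $\mc O_Z=\prod_{z\in Z}\mc O_z/(q_1,\dots,q_w)$. Then $\mc O_Z$ is spanned by polynomials of degree at most $\sum\deg q_i$.

Indeed, write $q_i(X)-q_i(X')=\sum_jq_{ij}(X,X')(X_j-X_j')$ with $\deg q_{ij}<\deg q_i$. The element $\Theta=\det(q_{ij})$ of $\mc O_Z\otimes\mc O_Z$ is killed by each $X_j-X_j'$. So the elements $(1\otimes\ell)\Theta$, for linear forms $\ell$ on $\mc O_Z$, form an ideal, and they have the required degree. If this ideal vanished at $z\in Z$, then $\Theta(z,X')$ would be zero. But $\Theta(z,X')$ generates the socle of the local factor at $z$ \cite[Corollary 2.3.10]{BH93}. So the ideal is all of $\mc O_Z$.

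Choose general elements $f_1,\dots,f_c$ of the given subspace, so that $Y$ is a component of their common zero locus. Choose general $f_{c+1},\dots,f_s\in R_m$. They cut $Y$ transversally in a set $Z$ of $m^y\deg_HY$ smooth points of $Y\cap G$, and these are isolated common zeros of $f_1,\dots,f_s$.

Embed $\Gb$ in $\mathbb P^w$ by $m_0H$. For large $m$ the $f_i$ are restrictions of forms of degree $m/m_0$. Near $Z$, the smooth variety $\Gb$ is cut out by $w-s$ forms whose degree does not depend on $m$ or $Z$. For large $m$, the degrees of all these $w$ forms sum to at most $(s+1)m/m_0$. Applying the fact above in an affine chart containing $Z$, we see that $R_{(s+1)m}$ surjects onto
\[
\prod_{z\in Z}\mc O_{G,z}/(\mc I_Y^T,f_{c+1},\dots,f_s).
\]
Each factor has length $\binom{T+c-1}{c}$, and $I_Y((s+1)m,T)$ maps to zero.
\end{proof}

\subsection{The Estimate}
We say that $V$ is \emph{unobstructed for $n$} if $\deg_HY\ge\deg_HV$ for every integral subvariety $Y\subseteq\Gb$ containing $V$. In this case \eqref{Upper} is sharp up to a constant.

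\begin{proposition}\label{Zero}
Suppose that $V$ is unobstructed for $n$. Then there are arbitrarily large $m$ and $T$, divisible by any given integer, such that $m\le\kappa^3T$ and
\[
\dim R_m/I_V(m,T)\ge\frac1\kappa\binom{T+e-1}{e}h^0(V,mH).
\]
\end{proposition}

\begin{proof}
Let $T$ be large and divisible. For $0\le i\le s$ put
\[
n_i=2\kappa(2s+2)^iT,\qquad T_i=(s+1-i)T,
\]
and let $Z_i\subseteq\Gb$ be the common zero locus of $I_V(n_i,T_i)$. Then $Z_0\supseteq\dots\supseteq Z_s\supseteq V$. The largest dimension of a component of $Z_i$ containing $V$ lies between $1$ and $s$, so it is the same for two consecutive indices. Hence for some $i<s$, the sets $Z_i$ and $Z_{i+1}$ have a common component $Y\supseteq V$. Let $y$ be its dimension and $c$ its codimension.

Put $m=(s+1)n_i$, so that $2m=n_{i+1}$. Lemma \ref{Differentiate} gives $I_V(m,T_i)\subseteq I_Y(m,T)$. Since $R_{m-n_i}$ has no base points, we also have $I_V(n_i,T_i)\subseteq I_Y(n_i,T)$. Lemma \ref{Interpolate} and \eqref{Upper} now give
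\begin{equation}\label{Compare}
\binom{T+c-1}{c}n_i^y\deg_HY\le\dim R_m/I_Y(m,T)\le\binom{T_i+e-1}{e}h^0(V,mH).
\end{equation}
The left side is at least $T^cn_i^y\deg_HY/e!$. As $\kappa=(s+1)^s$, the right side is at most $(1+o(1))\kappa T^en_i^r\deg_HV/e!$ when $T\to\infty$. Therefore
\[
(2\kappa)^{y-r}\deg_HY\le(n_i/T)^{y-r}\deg_HY\le(1+o(1))\,\kappa\deg_HV .
\]
Since $V$ is unobstructed, this forces $Y=V$ for large $T$.

The first inequality in \eqref{Compare} now gives the claim, because $h^0(V,mH)\le\kappa\, n_i^r\deg_HV$ for large $T$. Finally $m\le(2s+2)^s\kappa T\le\kappa^3T$.
\end{proof}

\section{A Slope Inequality}

\begin{proposition}\label{Slope}
If $V$ is separably generating and unobstructed for $n$, then $h\le2\kappa^5n\,\mu(V)$.
\end{proposition}

\begin{proof}
By Lemma \ref{Flags}(c) there is a line subbundle $\mc M\subset\omega_A$ of degree greater than $3h/(4g)$. Fix $\mu>\mu(V)$. Let $\Sigma$ be the set of smooth points $x\in V(\Kb)$ such that $\h_{A,L}(x)\le\mu$ and the form spanning $\mc M$ is nonzero on the tangent space of $V$ at $x$. Since $V$ is separably generating, $\Sigma$ is Zariski dense. By Proposition \ref{Model},
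\[
\deg\mc H_x\le\lambda:=n\mu+3\eps h\qquad(x\in\Sigma).
\]

\emph{Step 1: a negative conormal direction.} For $x\in\Sigma$, let $\mc N_x\subset\Omega$ be the subbundle of rank $e$ whose generic fibre is the conormal space of $V$ in $G$ at $x$. It is the preimage under $\Omega\twoheadrightarrow\omega_A$ of a subbundle $\mc C_x$, and $\mc C_x\cap\mc M=0$. The preimage of $\mc C_x\oplus\mc M$ is a subsheaf of $\Omega$ of degree $\deg\mc N_x+\deg\mc M$. By Lemma \ref{SmallSlopes} this degree is at most $2g\beta\le h/(4g)$. Hence $\deg\mc N_x<-h/(2g)$. By Lemma \ref{Flags}(c), on some cover there is an exact sequence
\[
0\to\mc N_x'\to\mc N_x\to\mc Q_x\to0,\qquad\rk\mc Q_x=1,\qquad\deg\mc Q_x\le-\sigma,\quad\text{where }\sigma=\frac h{4g^2}.
\]

\emph{Step 2: the bundle of jets.} Take $m$ and $T$ as in Proposition \ref{Zero}. The direct image of $m\mc H$ on the base curve has generic fibre $R_m$, and it is globally generated for large $m$ because $\mc H$ is ample. Its quotient bundle $\mc W$ with generic fibre $R_m/I_V(m,T)$ therefore has $\deg\mc W\ge0$. The spaces $I_V(m,t)$ filter $\mc W$ by subbundles. Let $\gr^t$, for $0\le t<T$, be the graded pieces.

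Let $f$ be a local section of the direct image whose generic value lies in $I_V(m,t)$. Then $t_x^*f$ is a regular section on the smooth scheme $\mc G$, and it vanishes to order at least $t$ along the zero section. Thus \eqref{Initial} induces maps of vector bundles
\[
\gr^t\longrightarrow\Sym^t\mc N_x\otimes\mc H_x^{m}\qquad(x\in\Sigma).
\]
By density, finitely many of these maps are jointly injective. Since $\mc N_x\preceq\beta$, Lemma \ref{Flags}(a) gives
\begin{equation}\label{Weak}
\gr^t\preceq m\lambda+T\beta .
\end{equation}

\emph{Step 3: half of the jets are much more negative.} Put $J=\lfloor T/(2e\kappa)\rfloor$. The bundle $\Sym^t\mc N_x$ has a filtration with pieces $\Sym^{t-i}\mc N'_x\otimes\mc Q_x^{i}$ for $0\le i\le t$. The pieces with $i<J$ form a subbundle $\mc F_{x,t}$, and the quotient by $\mc F_{x,t}$ is $\preceq T\beta-J\sigma$. Let $\gr^t_0\subseteq\gr^t$ be the subbundle of sections which map into $\mc F_{x,t}\otimes\mc H_x^m$ for every $x\in\Sigma$. It is already defined by finitely many $x$, so
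\begin{equation}\label{Strong}
\gr^t/\gr^t_0\preceq m\lambda+T\beta-J\sigma .
\end{equation}
The sum $\sum_{t<T}\rk\mc F_{x,t}$ counts the monomials in $e$ variables of degree less than $T$ whose first exponent is less than $J$. It is at most
\[
J\binom{T+e-2}{e-1}\le\frac{Je}{T}\binom{T+e-1}{e}\le\frac1{2\kappa}\binom{T+e-1}{e}.
\]
By Lemma \ref{Rank} and Proposition \ref{Zero}, it follows that $\sum_t\rk\gr^t_0\le\frac12\rk\mc W$.

\emph{Step 4: conclusion.} From \eqref{Weak} and \eqref{Strong} we obtain
\[
0\le\deg\mc W\le\rk\mc W\cdot\big(m\lambda+T\beta-\tfrac12J\sigma\big).
\]
Divide by $T\rk\mc W$ and let $T\to\infty$. This gives $\sigma\le4e\kappa(\kappa^3\lambda+\beta)$. Since $16g^2e\le32g^3\le\kappa$, $\eps=\kappa^{-6}$ and $p\ge\kappa^3$, we find
\[
h\le\kappa^5\lambda+\kappa^2\beta\le\kappa^5n\mu+\frac{5h}{\kappa}.
\]
Hence $h\le2\kappa^5n\mu$, and we let $\mu$ tend to $\mu(V)$.
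\end{proof}

\section{Obstructing Subvarieties}

It remains to find values of $n$ for which $V$ is unobstructed. We first reduce to obstructions of dimension $r+1$. Recall that $\deg_HV=n^rd$.

\begin{lemma}\label{Cut}
Let $n\ge\eps^{-g}\delta$, and suppose that $V$ is not unobstructed for $n$. Then there is an integral subvariety $X\subseteq\Gb$ of dimension $r+1$ with
\[
V\subset X\not\subseteq A,\qquad\deg_HX<\eps^{1-g}n^rd .
\]
\end{lemma}

\begin{proof}
Start with $Y_0\supsetneq V$ such that $\deg_HY_0<n^rd$. If $Y_i\not\subseteq A$, choose a section $\psi_j$ which does not vanish on $Y_i$. Let $Y_{i+1}$ be a component of its zero locus on $Y_i$ which contains $V$. Since $H-\eps N$ is nef, $\deg_HY_{i+1}\le\eps^{-1}\deg_HY_i$. After $w\le g$ steps we reach $Y_w\subseteq A$ with $\deg_HY_w<\eps^{-g}n^rd$. If $Y_w\ne V$, the definition of $\delta$ gives
\[
\deg_HY_w\ge(n/\delta)^{\dim Y_w-r}n^rd\ge\eps^{-g}n^rd,
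\]
a contradiction. So $Y_w=V$ and $w\ge1$, and we take $X=Y_{w-1}$.
\end{proof}

\subsection{Large Characteristic}
We write $*$ for the Pontryagin product of cycles on $A$.

\begin{lemma}\label{Divisor}
Suppose $p\nmid L^g$. Over an algebraically closed extension of $\Kb$, let $Z\neq0$ be an effective cycle on $A$ of dimension $l<g$ whose components have finite stabilizers. Then the divisor class $D=Z*c_1(L)^{l+1}$ satisfies $D^g=\nu L^g$ for an integer $\nu$ with
\[
1\le\nu\le(g2^g\deg_LZ)^g .
\]
\end{lemma}

\begin{proof}
For a one-cycle $\Gamma$ we have $D\cdot\Gamma=(Z*[-1]_*\Gamma)\cdot L^{l+1}$. Indeed, as $L$ is symmetric, both sides are the degree over $A$ of $Z*c_1(L)^{l+1}*[-1]_*\Gamma$. If $\Gamma$ is an integral curve, then $Z'-\Gamma$ has dimension $l+1$ for every component $Z'$ of $Z$, because $\Stab(Z')$ is finite. So $D$ is positive on all curves. On an abelian variety this implies that $D$ is ample.

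Now take $\Gamma=c_1(L)^{g-1}$. Since $2\pr_1^*L+2\pr_2^*L-(\pr_1+\pr_2)^*L$ is nef, we obtain
\[
D\cdot L^{g-1}\le2^{l+1}(l+1)\deg_LZ\cdot L^g .
\]
The Hodge-type inequality $D^g(L^g)^{g-1}\le(D\cdot L^{g-1})^g$ then gives the upper bound for $\nu$.

Let $K(L)$ and $K(D)$ be the kernels of the two polarizations. The group $K(L)$ is \'etale, as $p\nmid L^g$. Translation by its points fixes $c_1(L)$ in the Chow ring, and hence fixes $D$. So $K(L)\subseteq K(D)$. Comparing orders shows that $\chi(L)^2$ divides $\chi(D)^2$, so $\nu$ is an integer.
\end{proof}

\begin{proposition}\label{Large}
If $p\ge(C_gd)^g$ and $\eps^{-g}\delta\le n\le\eps^{-g}d$, then $V$ is unobstructed for $n$.
\end{proposition}

\begin{proof}
Otherwise take $X$ from Lemma \ref{Cut}. Its image $X_0=\psi(X)\subseteq\mathbb P^g$ contains the origin and has dimension $b\ge1$. Let $\eta$ be the generic point of $X_0$. The fibre $G_\eta$ of $\psi$ is a torsor under $A$ over the function field of $X_0$. It contains the generic fibre $X_\eta$, which has dimension $l=r+1-b<g$. Let $d'$ be the degree of $X_\eta$ for $\pi^*L_B$. By the projection formula,
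\[
\deg_HX\ge n^l\eps^b\,(\pi^*L_B)^l\cdot N^b\cdot X=n^l\eps^b\,d'\deg X_0 .
\]
Using Lemma \ref{Cut} and $n\le\eps^{-g}d$, we get
\begin{equation}\label{FibreDegree}
d'\deg X_0<\eps^{1-g-b}n^{b-1}d\le\eps\,(C_gd)^b .
\end{equation}

Over an algebraic closure of the function field, identify $G_\eta$ with $A$. Then $\pi^*L_B$ is numerically equivalent to $L$, and $X_\eta$ becomes an effective cycle $Z$ with $\deg_LZ=d'$. We claim that its components have finite stabilizers. Suppose that one of them is stable under a nonzero abelian subvariety $A_1$. By rigidity, $A_1$ is defined over $\Kb$. The components are conjugate, so $A_1$ stabilizes all of them, and hence stabilizes $X$. Being connected, it then stabilizes the component $V$ of $X\cap A$. This contradicts admissibility.

By Lemma \ref{Generating} we have $p\nmid L^g$. Push forward $c_1(L)^{l+1}\times[X_\eta]$ under the action $A\times G_\eta\to G_\eta$. This gives a divisor class $D$ on $G_\eta$ itself. By Lemma \ref{Divisor}, the zero-cycle $D^g$ on $G_\eta$ has degree $\nu L^g$ with $1\le\nu\le(g2^gd')^g$.

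On the other hand, let $z$ be a closed point of $G_\eta$. Its closure $\overline z\subseteq\Gb$ has dimension $b$, and \eqref{Pole} gives
\[
\deg z\cdot\deg X_0=N^b\cdot\overline z=p^b\,(\xi^b\cdot\overline z)\in p^b\,\mathbb Z .
\]
So $p^b$ divides $\nu L^g\deg X_0$, and hence divides $\nu\deg X_0$. By \eqref{FibreDegree} and $g2^g\eps\le1$,
\[
p^b\le(g2^gd'\deg X_0)^g<(C_gd)^{bg},
\]
which contradicts the assumption on $p$.
\end{proof}

\subsection{Fixed Characteristic}

\begin{proposition}\label{Fixed}
If $p\ge C_g$, if $v$ is birational on $V$, and if $n\ge\eps^{-g}p^g\delta$, then $V$ is unobstructed for $n$.
\end{proposition}

\begin{proof}
Otherwise take $X$ from Lemma \ref{Cut}. Suppose first that $\pi(X)$ has dimension $r+1$. Let $Y$ be a component of $v^{-1}(\pi(X))$ containing $V$. Then $\dim Y=r+1$ and
\[
d/\delta\le\deg_LY\le p^g\,(\pi^*L_B)^{r+1}\cdot X .
\]
So $\deg_HX\ge n^{r+1}d/(p^g\delta)\ge\eps^{-g}n^rd$, a contradiction.

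Hence $\pi(X)=v(V)$, which has degree $d$ for $L_B$. The generic fibre of $X\to v(V)$ is a curve on which $\xi$ has degree at least one. By \eqref{Pole},
\[
\deg_HX\ge n^r\eps p\,(\pi^*L_B)^r\cdot\xi\cdot X\ge\eps p\,n^rd\ge\eps^{-g}n^rd,
\]
which is again a contradiction.
\end{proof}

\section{Optimal Height Gaps}

\begin{proof}[Proof of Theorem \ref{Refined}]
We may assume that $h=\hF(A)>0$. Suppose first that $p\ge(C_gd)^g$. Choose a rational $n$ with
\[
\eps^{-g}\delta\le n\le\eps^{-g}\min(2\delta,d).
\]
Then $V$ is separably generating by Lemma \ref{Generating}, and unobstructed by Proposition \ref{Large}. Proposition \ref{Slope} and \eqref{Zhang} give
\[
h\le4g\kappa^5\eps^{-g}\delta\,\h_{A,L}(V)\le C_g\,\delta\,\h_{A,L}(V).
\]
Part (b) follows in the same way from Proposition \ref{Fixed}, with $n$ between $\eps^{-g}p^g\delta$ and twice this number.

Now let $p=0$. After replacing $S$ by a cover, we may assume that $(A,L,V)$ is defined over $K$ and that $A$ has a semiabelian model. Choose also a projective model of $A$ to which $L$ extends as a line bundle $\mc L$. On the closure of the graph of $[2]$, the bundle $[2]^*\mc L-4\mc L$ is represented by a vertical divisor. This divisor is bounded above and below by pullbacks of divisors of degrees $c$ and $-c$ on $S$, for some $c$.

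Spread out all these data over a finitely generated ring $R\subset k$. For closed points $\mathfrak m$ in a dense open subset of $\Spec R$, the reduction $(A_{\mathfrak m},L_{\mathfrak m},V_{\mathfrak m})$ is admissible, with the same $d$ and the same Faltings height. Here we use that $V$ generates $A$ if and only if the sum of $g$ copies of $V-V$ is $A$. After shrinking, we also have $\delta(V_{\mathfrak m})\le\delta(V)$. Indeed, the failure of this inequality is witnessed by an integral subvariety of bounded degree containing $V_{\mathfrak m}$, and the existence of such a subvariety is a constructible condition.

By Tate's telescoping argument, $\h_{A,L}(V)$ differs by at most $4^{-j}c$ from
\[
\frac{(4^{-j}[2^j]^*\mc L)^{r+1}\cdot\overline V}{(r+1)d},
\]
computed on the closure of the graph of $[2^j]$. The same holds for the reductions, with the same $c$. For fixed $j$, this intersection number is constant over a dense open subset of $\Spec R$. That subset contains closed points of characteristic at least $(C_gd)^g$. So the case already proved gives
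\[
\h_{A,L}(V)\ge\frac{h}{C_g\delta}-2\cdot4^{-j}c ,
\]
and we let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The first assertion follows from Theorem \ref{Refined}(a), since $\delta\le d$. For the second we may assume $0<p<(C_gd)^g$. Take $A_0$ and $\eps_0\le1$ from Theorem \ref{LLY}, and let $j\ge0$ be minimal with $p^j\eps_0\ge1$. The iterated Verschiebung $A_0\to A'=A_0^{(1/p^j)}$ has degree $p^{jg}\le(p/\eps_0)^g$, which is bounded in terms of $g$ and $d$. Finally,
\[
\hF(A')=p^{-j}\hF(A_0)\le\eps_0\hF(A_0)\le\h_{A,L}(V).\qedhere
\]
\end{proof}

\section{Sharpness}

Let $k$ be algebraically closed of characteristic different from $2$, and let $E$ be the Legendre curve $y^2=x(x-1)(x-t)$ over $k(t)$. Then $\hF(E)=1/2$. Let $L_0$ be the product principal polarization on $E^g$. In this section, implied constants depend only on $g$.

The products of the functions $1,x,y$ on the factors form a basis of $H^0(E^g,3L_0)$. Let $D$ be the divisor of a general linear combination with coefficients in $k$. It is smooth, irreducible and ample, so it has finite stabilizer and generates $E^g$.

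Consider the points of $D$ whose first $g-1$ entries have general $x$-coordinates in $k$. They are dense in $D$. The last entry lies on a line with coefficients of bounded height, so these points have bounded Weil height. The duplication formula bounds the difference between the Weil and canonical heights independently of $k$. Hence $\mu(D)\ll1$.

\begin{proof}[Proof of Theorem \ref{Sharp}]
(a) In characteristic zero take $A=E^g$, $L=L_0$ and $V=[j]^{-1}D$. This is a smooth ample divisor, hence irreducible, and the triple is admissible. We have $d=j^2\deg_{L_0}D$ and $\mu(V)=\mu(D)/j^2$. By \eqref{Zhang}, $d\,\h_{A,L}(V)\ll1$, while every abelian variety isogenous to $A$ has Faltings height $g/2$.

(b) Fix a totally real number field $K_0$ of degree $g$. Infinitely many odd primes $p$ split completely in its narrow Hilbert class field. Each of them is the norm of a totally positive integer $\varpi$ of $K_0$. After multiplying by a totally positive unit, all conjugates of $\varpi$ are $\asymp p^{1/g}$. Let $Q$ be the matrix of the form $\operatorname{Tr}(\varpi xy)$ in a fixed integral basis. It is symmetric and integral, its eigenvalues are $\asymp p^{1/g}$, and $\det Q=p\operatorname{disc}K_0$. It defines a polarization $L_Q$ on $E^g$.

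Now let $k$ have characteristic $p$. Choose a primitive vector $w\in\mathbb Z^g$ with $Qw\equiv0\pmod p$, and let $\Lambda$ be the image of $E[F]\simeq\mu_p$ under $w\colon E\to E^g$. Then $\Lambda\subseteq\ker Q$. It is isotropic, because $\mu_p$ carries no nontrivial pairing. So the polarization $L_Q$ descends to
\[
A=E^g/\Lambda\simeq E^{(p)}\times E^{g-1},
\]
where it is represented by a symmetric ample $L$ with $\chi(L)=\operatorname{disc}K_0$. We have $\hF(A)=(p+g-1)/2$.

The endomorphism $Q$ of $E^g$ factors through an isogeny $\phi\colon A\to E^g$. The pullbacks of $\phi^*L_0$ and $L$ to $E^g$ are the polarizations with matrices $Q^2$ and $Q$. Hence $\phi^*L_0\asymp p^{1/g}L$ in the order defined by the nef cone. Let $V$ be a component of $\phi^{-1}(D)$. Then $(A,L,V)$ is admissible, and
\[
d\le3\,\phi^*L_0\cdot L^{g-1}\ll p^{1/g},\qquad\h_{A,L}(V)\le\mu(V)\ll p^{-1/g}\mu(D)\ll p^{-1/g}.
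\]
Thus $d^g\ll p$ and $d\,\h_{A,L}(V)\ll1\ll\hF(A)/p$.
\end{proof}

\begin{thebibliography}{GLFP25}

\bibitem[AV09]{AV09} F. Amoroso and E. Viada, \emph{Small points on subvarieties of a torus}, Duke Math. J. 150 (2009).

\bibitem[Bos96]{Bos96} J.-B. Bost, \emph{P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres}, Ast\'erisque 237 (1996).

\bibitem[BH93]{BH93} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[BV96]{BV96} A. Buium and J. F. Voloch, \emph{Lang's conjecture in characteristic $p$: an explicit bound}, Compositio Math. 103 (1996).

\bibitem[CP99]{CP99} M. Chardin and P. Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. 8 (1999).

\bibitem[DP02]{DP02} S. David and P. Philippon, \emph{Minorations des hauteurs normalis\'ees des sous-vari\'et\'es de vari\'et\'es ab\'eliennes II}, Comment. Math. Helv. 77 (2002).

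\bibitem[Gal10]{Gal10} A. Galateau, \emph{Une minoration du minimum essentiel sur les vari\'et\'es ab\'eliennes}, Comment. Math. Helv. 85 (2010).

\bibitem[GGK21]{GGK21} Z. Gao, T. Ge and L. K\"uhne, \emph{The uniform Mordell--Lang conjecture}, arXiv:2105.15085.

\bibitem[GLFP25]{GLFP25} R. Griffon, S. Le Fourn and F. Pazuki, \emph{Variation of height in an isogeny class over a function field}, arXiv:2503.14318.

\bibitem[Gub07]{Gub07} W. Gubler, \emph{The Bogomolov conjecture for totally degenerate abelian varieties}, Invent. Math. 169 (2007).

\bibitem[Hul26]{Hul26} N. Hultberg, \emph{New gap principle for semiabelian varieties using globally valued fields}, arXiv:2601.04972.

\bibitem[K\"un98]{Kun98} K. K\"unnemann, \emph{Projective regular models for abelian varieties, semistable reduction, and the height pairing}, Duke Math. J. 95 (1998).

\bibitem[LLY26]{LLY26} A. Lin, F. Lu and J. W. Yap, \emph{Uniform height gaps in arbitrary characteristics}, arXiv:2610.11905.

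\bibitem[LSW21]{LSW21} N. Looper, J. Silverman and R. Wilms, \emph{A uniform quantitative Manin--Mumford theorem for curves over function fields}, arXiv:2101.04593.

\bibitem[MM74]{MM74} B. Mazur and W. Messing, \emph{Universal extensions and one dimensional crystalline cohomology}, Lecture Notes in Math. 370, 1974.

\bibitem[MB85]{MB85} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).

\bibitem[Phi86]{Phi86} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986).

\bibitem[SS75]{SS75} G. Scheja and U. Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975).

\bibitem[Ser59]{Ser59} J.-P. Serre, \emph{Morphismes universels et diff\'erentielles de troisi\`eme esp\`ece}, S\'eminaire Chevalley 4 (1958--59), expos\'e 11.

\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, 1972.

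\bibitem[Wil26]{Wil26} R. Wilms, \emph{A uniform lower bound for the Zhang--Kawazumi invariant and applications to the Bogomolov conjecture}, arXiv:2609.35736.

\bibitem[Yua21]{Yua21} X. Yuan, \emph{Arithmetic bigness and a uniform Bogomolov-type result}, arXiv:2108.05625.

\bibitem[Zha95]{Zha95} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995).

\end{thebibliography}

\end{document}
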